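\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\RR{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Non-Oscillation Principle for Eventually Competitive and Cooperative Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An eventually cooperative (or competitive) system is one whose flow respects a partial order at all sufficiently large positive (or negative) times. Niu and Wang proved that no complete trajectory of such a system has both an increasing and a decreasing interval. We prove this Non-oscillation Principle in a few lines, by maximizing a positive linear functional along one compact piece of the trajectory. The same argument covers discrete time, ordered topological spaces, and transients that depend on the initial points.
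\end{abstract}

\section{Introduction}

An ordinary differential equation in $\RR^N$ is cooperative (or competitive) when its Jacobian matrix is nonnegative (or nonpositive) off the diagonal. On a convex domain, two ordered solutions of such an equation stay ordered in the future (or in the past). This is the starting point of Hirsch's theory of monotone dynamical systems, for which we refer to \cite{HS05,S95}.

A flow is {\it eventually cooperative} (or {\it eventually competitive}) if the order is only required to be respected once a transient of some length $t_*\geqslant 0$ has passed. Such flows arise from regular and singular perturbations of irreducible cooperative or competitive equations; see Hirsch \cite{H85}, Wang and Sontag \cite{WS08}, and Niu \cite{N19}.

Much of the asymptotic theory rests on the non-ordering of limit sets. For eventually cooperative systems, Hirsch \cite{H85} established it for $\omega$-limit sets. Niu and Wang \cite{NW} obtained it for $\alpha$-limit sets as well, and hence for eventually competitive systems, from their main theorem \cite[Theorem 2.1]{NW}. To state that theorem, call $[a,b]$ increasing for a trajectory $x(t)$ if $x(a)<x(b)$, and decreasing if $x(a)>x(b)$.

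\vskip 2mm
\noindent$\bullet$ (Non-oscillation Principle). {\it If a complete trajectory has an increasing interval, then it has no decreasing interval.}
\vskip 2mm

We know of three approaches to this principle; the first two concern $t_*=0$ and are reviewed in \cite[Section 1]{NW}. Each works with a {\it steeply increasing} interval, that is, an increasing interval $[a,b]$ such that $x(t)\leqslant x(a)$ fails for all $t\in(a,b]$.

The first approach appears in Hirsch \cite[Proposition 2.5]{H82}, where it is credited to L. Ito (see also \cite{HS05,S95}). It places a decreasing interval next to a steeply increasing one, and shifts by the smaller of the two lengths. This shift may be shorter than a positive transient. The second approach, from Hirsch \cite[Lemma 6.1]{H88}, prolongs a steeply increasing interval indefinitely, and it also needs short shifts to preserve the order.

The third approach, that of Niu and Wang, is to our knowledge the only one so far that allows $t_*>0$. Suppose that there are an increasing interval of length $A$ and a decreasing interval of length $B$. They first extract a steeply increasing interval $I_0$, with left endpoint $t_0$. They next show by induction that $x(t)<x(t_0)$ fails on every translate $I_0+nA$, $n\geqslant0$. Finally, by a recursion resembling Euclid's algorithm, they find a point $t_0+lB$, $l\geqslant 1$, in one of these translates, which is a contradiction. The last step can be shortened by quoting Kronecker's density theorem when $A/B$ is irrational, but the proof then still consists of the first two steps and a Diophantine argument.

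In the present paper we dispense with all three steps (see Theorem \ref{nonosc}). We keep only the observation, used throughout \cite{NW}, that the two given intervals can be translated along a half-line. There, the trajectory goes up both under a step of length $A$ to the right and under a step of length $B$ to the left. From any point of a closed interval of length $A+B$, one of these steps stays in the interval. So the trajectory has no highest point over this interval, which is impossible by compactness.

The combinatorial idea is an old one. Problem 2 of the 1977 International Mathematical Olympiad \cite{IMO} concerns finite sequences in which any $7$ consecutive terms have negative sum and any $11$ have positive sum. Their partial sums go up under $11$ steps to the right and under $7$ steps to the left, and the well-known solutions show that this cannot happen on $7+11$ consecutive indices. An interval whose length is the sum of two periods also occurs in the periodicity theorem of Fine and Wilf \cite{FW65}. Our contribution is to observe that the Non-oscillation Principle reduces at once to a continuous version of this elementary fact.

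Finally, in Section 3, we show that the proof needs neither a linear structure nor a uniform transient, and we recall how the principle yields the non-ordering of limit sets and periodic orbits.

\section{Non-oscillation Principle and a Short Proof}

We use the setting of \cite{NW}. Let $C\subset\RR^N$ be a closed convex cone with $C\cap(-C)=\{0\}$; its interior may be empty. The relations $y\leqslant z$, $y<z$ and $y\ll z$ mean that $z-y$ belongs to $C$, $C\setminus\{0\}$ and $\operatorname{Int}C$, respectively.

It is a standard fact that there is a vector $v\in\RR^N$ such that
\begin{equation}\label{E:v}
y<z\quad\Longrightarrow\quad (v,y)<(v,z),
\end{equation}
where $(\cdot,\cdot)$ is the inner product. For the nonnegative orthant, take $v=(1,\dots,1)$. For any $C\neq\{0\}$, the convex hull of the unit vectors of $C$ is a compact subset of the convex set $C\setminus\{0\}$. Its point $v$ nearest to the origin satisfies $(v,u)\geqslant\abs{v}^2>0$ for every unit vector $u\in C$, which gives \eqref{E:v}. For $C=\{0\}$, the implication is vacuous.

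Let $\phi_t$ be a continuous flow on a set $X\subset\RR^N$. (In \cite{NW}, $X$ is open and $p$-convex; we need neither assumption.) We call $\phi_t$ {\it eventually cooperative} (resp. {\it eventually competitive}) if, for some $t_*\geqslant0$,
\[
y\leqslant z\quad\Longrightarrow\quad\phi_t(y)\leqslant\phi_t(z)\qquad\text{for all }t\geqslant t_*\ \ (\text{resp. }t\leqslant -t_*).
\]
Since $\phi_t$ is injective, the same implication holds with $<$ on both sides.

We write $x(t)=\phi_t(x)$, and call this trajectory {\it complete} if it is defined for all $t\in\RR$. The flow may be a local one, because we apply it only to points of a complete trajectory. An interval $[a,b]$ is {\it increasing} if $x(a)<x(b)$, and {\it decreasing} if $x(b)<x(a)$.

\begin{thm}\label{nonosc}
{\rm (Non-oscillation Principle)} Let $x(t)$ be a complete trajectory of an eventually cooperative or eventually competitive flow. If $x(t)$ has an increasing interval, then it has no decreasing interval.
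\end{thm}

\begin{proof}
Suppose that $[a,b]$ is increasing and $[c,d]$ is decreasing, and put $A=b-a>0$ and $B=d-c>0$. Applying $\phi_{t-a}$ to $x(a)<x(b)$ and $\phi_{t-d}$ to $x(d)<x(c)$, we get
\begin{equation}\label{E:steps}
x(t)<x(t+A)\qquad\text{and}\qquad x(t)<x(t-B)
\end{equation}
for all $t$ in a half-line: for $t\geqslant\max\{a,d\}+t_*$ in the cooperative case, and for $t\leqslant\min\{a,d\}-t_*$ in the competitive case.

Choose an interval $W=[T-B,T+A]$ in this half-line, and let $s$ be a point where the continuous function $(v,x(t))$ attains its maximum over $W$. If $s\leqslant T$, then $s+A\in W$. If $s\geqslant T$, then $s-B\in W$. By \eqref{E:v} and \eqref{E:steps}, the function is larger at both $s+A$ and $s-B$ than at $s$, a contradiction.
\end{proof}

\begin{rmk}
The intervals $[a,b]$ and $[c,d]$ may be in any relative position, and may overlap. Moreover, the trajectory need only be forward complete in the cooperative case, and backward complete in the competitive case.
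\end{rmk}

\begin{rmk}
The {\it discrete-time} principle \cite[Remark 2.2]{NW} needs no separate argument. Let $x(m)$, $m\in\mathbb{Z}$, be a complete orbit of a map $P$. Suppose that $y<z$ implies $P^ny<P^nz$ for all $n\geqslant n_*$ (the cooperative case), or that $P^ny<P^nz$ with $n\geqslant n_*$ implies $y<z$ (the competitive case). An increasing and a decreasing interval with integer endpoints then give \eqref{E:steps} for all integers $t$ in a half-line. Take $T$ to be an integer, and maximize over the finite set $W\cap\mathbb{Z}$.
\end{rmk}

\section{Eventually competitive and cooperative systems: Ordered Spaces, Limit Sets and Periodic Orbits}

The vector $v$ served only to select a maximal point of the compact set $x(W)$. Such points exist in great generality, by a classical observation that goes back to Wallace \cite{W45} and whose proof is included below. Thus the simplification does not depend on the geometry of $\RR^N$.

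Let $Y$ be a topological space with a partial order $\leqslant$ such that $\{z\in Y:y\leqslant z\}$ is closed for every $y\in Y$. Any subset of a Banach space ordered by a closed cone is an example. We write $y<z$ if $y\leqslant z$ and $y\neq z$, and define increasing and decreasing intervals as before.

\begin{thm}\label{general}
{\rm (Non-oscillation in ordered spaces)} Let $\phi_t$, $t\in\RR$, be a flow on $Y$ with continuous trajectories. Suppose that for every pair $y\leqslant z$ there is a number $t_*(y,z)$ such that $\phi_t(y)\leqslant\phi_t(z)$ for all $t\geqslant t_*(y,z)$, or that the reversed flow $\phi_{-t}$ has this property. Then a trajectory with an increasing interval has no decreasing interval.
\end{thm}

\begin{proof}
Suppose that $x(t)$ has intervals of both kinds. The derivation of \eqref{E:steps} involves just two ordered pairs, so it remains valid with $t_*$ the larger of their two transients. Choose $W$ as before. For each $s\in W$, one of $s+A$ and $s-B$ lies in $W$, so the nonempty compact set $K=x(W)$ has no maximal element.

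On the other hand, let $\Gamma\subset K$ be a nonempty chain. The relatively closed sets $\{z\in K:y\leqslant z\}$, $y\in\Gamma$, have the finite intersection property. They therefore have a common point, which is an upper bound for $\Gamma$ in $K$. By Zorn's lemma $K$ has a maximal element, a contradiction.
\end{proof}

We return to $\RR^N$ and record the two consequences drawn in \cite[Theorem 3.1 and Remark 3.2]{NW}. The deduction is the usual one (cf. \cite[Chapter 3]{S95}).

\begin{thm}\label{nonordering}
{\rm (Non-ordering of limit sets and periodic orbits)} Let $x(t)$ be a complete trajectory of an eventually cooperative or eventually competitive flow on $X\subset\RR^N$. Neither $\omega(x)$ nor $\alpha(x)$ contains points $y\ll z$. If $x(t)$ is periodic, its orbit contains no points $y<z$.
\end{thm}

\begin{proof}
If a limit set contains $y\ll z$, choose neighborhoods $U$ of $y$ and $V$ of $z$ such that $y'<z'$ for all $y'\in U$ and $z'\in V$. If a periodic orbit contains $y<z$, put $U=\{y\}$ and $V=\{z\}$. In either case the trajectory keeps returning to both sets as $t\to+\infty$, or to both as $t\to-\infty$. So there are $t_1<t_2<t_3$ with $x(t_1),x(t_3)\in U$ and $x(t_2)\in V$. Then $[t_1,t_2]$ is increasing and $[t_2,t_3]$ is decreasing, contrary to Theorem \ref{nonosc}.
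\end{proof}

\begin{rmk}
Niu and Wang go on to the Poincar\'e--Bendixson Theorem and structural stability in dimension three \cite[Theorems 3.4 and 3.6]{NW}. Their arguments, which we do not repeat, use the Non-oscillation Principle only through the two statements of Theorem \ref{nonordering}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{FW65} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, {\it Proc. Amer. Math. Soc.} 16 (1965), 109--114.

\bibitem{H82} M. W. Hirsch, Systems of differential equations which are competitive or cooperative I: Limit sets, {\it SIAM J. Math. Anal.} 13 (1982), 167--179.

\bibitem{H85} M. W. Hirsch, Systems of differential equations that are competitive or cooperative II: Convergence almost everywhere, {\it SIAM J. Math. Anal.} 16 (1985), 423--439.

\bibitem{H88} M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, {\it J. Reine Angew. Math.} 383 (1988), 1--53.

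\bibitem{HS05} M. W. Hirsch and H. L. Smith, Monotone dynamical systems, in {\it Handbook of Differential Equations: Ordinary Differential Equations}, Vol. 2, Elsevier, 2005.

\bibitem{IMO} Nineteenth International Mathematical Olympiad (1977), Problem 2; discussed at \url{https://www.cut-the-knot.org/arithmetic/algebra/1977IMO-2.shtml}.

\bibitem{N19} L. Niu, Eventually competitive systems generated by perturbations, {\it Electron. J. Differential Equations} 2019 (2019), No. 121, 1--12.

\bibitem{NW} L. Niu and Y. Wang, Non-oscillation principle for eventually competitive and cooperative systems, arXiv:1809.10068 (2018).

\bibitem{S95} H. L. Smith, {\it Monotone Dynamical Systems: An Introduction to the Theory of Competitive and Cooperative Systems}, Math. Surveys Monogr. 41, Amer. Math. Soc., Providence, RI, 1995.

\bibitem{W45} A. D. Wallace, A fixed-point theorem, {\it Bull. Amer. Math. Soc.} 51 (1945), 413--416.

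\bibitem{WS08} L. Wang and E. D. Sontag, Singularly perturbed monotone systems and an application to double phosphorylation cycles, {\it J. Nonlinear Sci.} 18 (2008), 527--550.

\end{thebibliography}

\end{document}
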